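\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathbb R^N}
\newcommand{\Ha}{\mathcal H_{N-1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Isoperimetry for Gauss--like product measures]
{A direct proof of the isoperimetric inequality\\ for Gauss--like product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short, self-contained proof of the isoperimetric inequality of Brock, Chiacchio and Mercaldo for Gauss--like product measures. It consists in testing the definition of the perimeter with one vector field, selected by the Mean Value Theorem. Neither the Gaussian isoperimetric inequality nor its equality cases are assumed, and no approximation of sets is needed. The same argument determines all the isoperimetric sets, and corrects the original uniqueness statement.
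\end{abstract}

\maketitle

\section{Introduction}

This note concerns a relative isoperimetric problem with density. Let $\Omega\subset\RR$ be open and let $d\mu=\varphi(x)\,dx$ be a finite measure on $\Omega$, with $\varphi$ positive and continuous. A measurable set $M\subset\Omega$ has relative $\mu$--perimeter
\begin{equation}\label{per}
P_\mu(M,\Omega):=\sup\left\{\int_M\dv w\,dx:\ w\in C^1_0(\Omega,\RR),\ |w|\le\varphi\right\},
\end{equation}
where the subscript $0$ indicates compact support. This is the usual distributional definition, with $w$ in place of $\varphi v$, so that it makes sense for densities which are not differentiable. If $M$ is an open set with $C^1$ boundary in $\Omega$, the Divergence Theorem gives the familiar formula
\begin{equation}\label{smooth}
P_\mu(M,\Omega)=\int_{\partial M\cap\Omega}\varphi\,d\Ha .
\end{equation}
A set is \textsl{isoperimetric} if no set of the same measure has smaller perimeter. Throughout, sets which differ by a null set are identified.

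The model case is the Gauss measure
\[
d\gamma=g(y)\,dy,\qquad g(y):=(2\pi)^{-N/2}e^{-|y|^2/2},\quad y\in\RR .
\]
Here half-spaces are isoperimetric, by the theorem of Sudakov--Tsirel'son and Borell (\cite{ST}, \cite{Bo}; see also \cite{Eh}, \cite{BL}, \cite{Bob97}, \cite{BM}). Carlen and Kerce \cite{CK} showed that there are no other isoperimetric sets (see also \cite{CFMP}, \cite{Ro}, \cite{El}, \cite{BBJ}). After the work on perturbations of $\gamma$ in one variable in \cite{BCM08} and \cite{Ro}, Brock, Chiacchio and Mercaldo \cite{BCM} treated the following class of measures.

Let $N\ge2$. For $i=1,\dots,N-1$, let $-\infty\le a_i<b_i\le+\infty$, and let $A_i$ be a $C^1$ map of $(a_i,b_i)$ onto $\R$ with
\begin{equation}\label{key}
A_i'\ge1 .
\end{equation}
It is convenient to put $(a_N,b_N):=\R$ and $A_N(t):=t$. Then
\[
T(x):=(A_1(x_1),\dots,A_N(x_N))
\]
is a $C^1$ diffeomorphism of $S:=(a_1,b_1)\times\dots\times(a_N,b_N)$ onto $\RR$. It carries the measure
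\begin{equation}\label{mu}
d\mu:=\varphi(x)\,dx,\qquad \varphi(x):=g(T(x))\prod_{i=1}^NA_i'(x_i),\quad x\in S,
\end{equation}
to $\gamma$. Apart from the immaterial factor $(2\pi)^{-N/2}$, this is the measure of \cite{BCM}. For $\lambda\in\R$ we write $S_\lambda:=\{x\in S:\ x_N>\lambda\}$.

\begin{theorem}\label{main}
Let $\lambda\in\R$, and let $M\subset S$ be a Lebesgue measurable set with $\mu(M)=\mu(S_\lambda)$. Then
\begin{equation}\label{isop}
P_\mu(M,S)\ge P_\mu(S_\lambda,S).
\end{equation}
Equality holds if and only if $M=\{x\in S:\ \theta\cdot T(x)>\lambda\}$ for a unit vector $\theta$ such that
\begin{equation}\label{eq}
A_i'(x_i)=1\quad\mbox{whenever }\ \theta_i\ne0\ \mbox{ and }\ \theta\cdot T(x)=\lambda .
\end{equation}
In particular, $S_\lambda$ is the unique minimizer, up to the reflection $x_N\mapsto-x_N$, if and only if
\begin{equation}\label{uniq}
A_i'(t)>1\quad\mbox{whenever }\ i<N\ \mbox{ and }\ |A_i(t)|=|\lambda| .
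\end{equation}
\end{theorem}

Inequality \eqref{isop} is the main result of \cite{BCM}. In the arXiv version of that paper equality is said to hold only for $M=S_\lambda$. This has to be amended as above, see Remark \ref{rem}.

The proof in \cite{BCM} has three components: the Gaussian isoperimetric inequality, the description of its equality cases, and a comparison between the perimeters of $M$ and $T(M)$, obtained by approximating $\partial M$ with unions of graphs. The comparison can also be made with the area formula on the reduced boundary, as in the recent paper \cite{Yu}. In either case most of the difficulty lies in the two quoted theorems. For instance, the equality cases are found in \cite{CK} by computing the dissipation of Bobkov's functional along the Ornstein--Uhlenbeck flow in terms of a Hessian, and then passing from functions to sets.

We replace all three components by the construction of a single test field for \eqref{per}. The field is an average of normalized barycenters of homothetic copies of $T(M)$. Unless $T(M)$ is a half-space these vectors are shorter than $1$, so that \eqref{isop} comes out strict and no separate rigidity argument is required. We use no functional inequality, Hessian estimate or stochastic calculus, and no theory of sets of finite perimeter.

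The ingredients are not new. Proving an isoperimetric inequality with a field adapted to the set is the method of Gromov in Euclidean space \cite{MS}, and the map $T$ is taken from \cite{BCM}. Ledoux \cite{Le} combined the Ornstein--Uhlenbeck semigroup with the Divergence Theorem to bound the perimeter. The gradient bound contained in \eqref{grad} below is due to Bakry and Ledoux \cite{BL}. Inserting it into the derivative of a quantity like our $J$ is a known way to reach inequalities of the type of \cite{Bob96}, see \cite{BL} and \cite[Section 6.3]{BBBC}; this is the argument closest to ours. Eldan \cite{El} expressed the gradient bound through barycenters, and used it to treat equality in Borell's noise stability inequality. What we add is to read the derivative of $J$, at one suitable time, as the flux of an admissible field. This settles the inequality, the equality cases and the passage from $\gamma$ to $\mu$ together.

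The field is constructed in Section 2, and Theorem \ref{main} is proved in Section 3. Section 4, which is not needed for the proof, treats log-concave perturbations of $\gamma$.

\section{An auxiliary vector field}

Let
\[
\Phi(t):=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-\tau^2/2}\,d\tau,\qquad I:=\Phi'\circ\Phi^{-1}.
\]
With $I(0)=I(1)=0$, the function $I$ is continuous on $[0,1]$, and $I'=-\Phi^{-1}$ on $(0,1)$. In this section $E\subset\RR$ is a measurable set with $0<\gamma(E)<1$, and
\[
b(E):=\int_Ez\,d\gamma(z).
\]
We start with a well known observation (see, e.g., \cite{El}, \cite{BBJ}).

\begin{lemma}\label{bary}
If $E$ is not a half-space, then $|b(E)|<I(\gamma(E))$.
\end{lemma}

{\sl Proof:} Choose a unit vector $\theta$ with $\theta\cdot b(E)=|b(E)|$, and a half-space $H=\{\theta\cdot z>t\}$ with $\gamma(H)=\gamma(E)$. Since $\theta\cdot b(H)=\Phi'(t)=I(\gamma(E))$, we have
\[
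I(\gamma(E))-|b(E)|=\int_{\RR}(\theta\cdot z-t)(\chi_H-\chi_E)\,d\gamma
=\int_{E\triangle H}|\theta\cdot z-t|\,d\gamma ,
\]
and the last integral is positive. $\hfill\Box$

\begin{proposition}\label{field}
If $E$ is not a half-space, there is $W\in C_0^1(\RR,\RR)$ such that
\begin{equation}\label{W}
|W|<g\ \mbox{ on }\RR\qquad\mbox{and}\qquad\int_E\dv W\,dz>I(\gamma(E)).
\end{equation}
\end{proposition}

{\sl Proof:} For $0<s<1$ put $r:=\sqrt{1-s^2}$ and
\[
K_s(y,z):=\frac{g(y)}{s^N}\,g\Big(\frac{z-ry}s\Big)
=\frac1{(2\pi s)^N}\exp\Big\{-\frac{|y|^2-2r\,y\cdot z+|z|^2}{2s^2}\Big\}.
\]
This is the joint density of two standard Gaussian vectors with correlation $r$. It satisfies
\begin{equation}\label{K}
\int_{\RR}K_s(y,z)\,dy=g(z),\qquad
\frac{\partial K_s}{\partial s}=-\frac sr\sum_{i=1}^N\frac{\partial^2K_s}{\partial y_i\,\partial z_i}.
\end{equation}
The second formula is Plackett's identity \cite{Pl}. It follows by differentiating the Fourier transform $\exp\{-\frac12|p|^2-r\,p\cdot q-\frac12|q|^2\}$ of $K_s$, since $dr/ds=-s/r$.

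Consider the homothetic copies $E_{s,y}:=(E-ry)/s$ of $E$, and define
\[
u_s(y):=\gamma(E_{s,y})\in(0,1),\qquad n_s(y):=\frac{b(E_{s,y})}{I(u_s(y))},
\]
\[
V_s(z):=-\int_{\RR}n_s(y)K_s(y,z)\,dy .
\]
None of the sets $E_{s,y}$ is a half-space, so $|n_s|<1$ everywhere by Lemma \ref{bary}. Hence $V_s$ is smooth, $\dv V_s\in L^1(\RR)$, and by \eqref{K}
\begin{equation}\label{V}
|V_s|<g\quad\mbox{on }\RR .
\end{equation}

To find the flux of $V_s$, we write
\begin{equation}\label{u}
u_s(y)=\frac1{s^N}\int_Eg\Big(\frac{z-ry}s\Big)\,dz=\frac1{g(y)}\int_EK_s(y,z)\,dz .
\end{equation}
Differentiating the first integral gives $\nabla u_s(y)=\frac rs\,b(E_{s,y})$. Thus $h_s:=\Phi^{-1}(u_s)$ satisfies
\begin{equation}\label{grad}
\nabla h_s=\frac rs\,n_s .
\end{equation}
Now let
\[
J(s):=\int_{\RR}I(u_s)\,d\gamma .
\]
Using $I'(u_s)=-h_s$ and \eqref{u}, then \eqref{K} and an integration by parts in $y$, and finally \eqref{grad}, we obtain
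\begin{equation}\label{flux}
\begin{split}
J'(s)&=-\int_E\int_{\RR}h_s(y)\,\frac{\partial K_s}{\partial s}(y,z)\,dy\,dz\\
&=-\frac sr\int_E\dv_z\Big(\int_{\RR}\nabla h_s(y)\,K_s(y,z)\,dy\Big)\,dz
=\int_E\dv V_s\,dz .
\end{split}
\end{equation}
These operations are legitimate: locally uniformly in $s\in(0,1)$ we have $|h_s(y)|\le C(1+|y|)$ by \eqref{grad}, while $K_s$ and its first and second derivatives are bounded by $Ce^{-c(|y|^2+|z|^2)}$, with $c>0$.

As $s\to1$, \eqref{u} shows that $u_s(y)\to\gamma(E)$ for every $y$. As $s\to0$, it shows that $u_s(y)\to\chi_E(y)$ at every Lebesgue point of $\chi_E$, because $|ry-y|\le s^2|y|$. By dominated convergence, $J(0^+)=0$ and $J(1^-)=I(\gamma(E))$. The Mean Value Theorem and \eqref{flux} therefore provide an $s\in(0,1)$ with
\begin{equation}\label{mvt}
\int_E\dv V_s\,dz=I(\gamma(E)).
\end{equation}

It remains to cut off this field and to use the room left in \eqref{V}. Let $W_k(z):=\eta(z/k)V_s(z)$, where $\eta\in C_0^1(\RR)$, $0\le\eta\le1$ and $\eta(0)=1$. Since $V_s$ and $\dv V_s$ are integrable, \eqref{mvt} gives
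\[
\lim_{k\to\infty}\int_E\dv W_k\,dz=I(\gamma(E))>0 .
\]
Fix $m$ with $\int_E\dv W_m\,dz>0$, and then $\varepsilon>0$ with $(1+\varepsilon)|V_s|<g$ on the compact support of $W_m$. For large $k$, the field $W:=W_k+\varepsilon W_m$ satisfies \eqref{W}. $\hfill\Box$

\section{The isoperimetric inequality}

{\sl Proof of Theorem \ref{main}:} Let $E:=T(M)$. Then $\gamma(E)=\mu(S_\lambda)=\Phi(-\lambda)$, and by \eqref{smooth} and \eqref{mu}
\[
P_\mu(S_\lambda,S)=\Phi'(\lambda)=I(\gamma(E)).
\]

Suppose first that $E$ is not a half-space. Take $W$ from Proposition \ref{field} and set
\[
w_i(x):=W_i(T(x))\prod_{j\ne i}A_j'(x_j),\qquad i=1,\dots,N .
\]
The field $w$ is continuous, has compact support in $S$, and satisfies $|w|<\varphi$ by \eqref{key}. As the product does not involve $x_i$, the derivative $\partial w_i/\partial x_i$ exists and is continuous, and
\[
\dv w(x)=(\dv W)(T(x))\prod_{j=1}^NA_j'(x_j).
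\]
The mollifications of $w$ converge uniformly to $w$, so they are eventually admissible in \eqref{per}, and their divergences converge uniformly to $\dv w$. Hence
\[
P_\mu(M,S)\ge\int_M\dv w\,dx=\int_E\dv W\,dz>I(\gamma(E))=P_\mu(S_\lambda,S).
\]

Suppose next that $E$ is a half-space. Then $M=\{f>\lambda\}$, where $f:=\theta\cdot T$ and $|\theta|=1$. By \eqref{key},
\[
|\nabla f(x)|^2=\sum_{i=1}^N\theta_i^2A_i'(x_i)^2\ge1 .
\]
Choose $j$ with $\theta_j\ne0$. The surface $\Sigma:=\{f=\lambda\}$ is a $C^1$ graph over the variables $x_i$, $i\ne j$, with area factor $|\nabla f|/(|\theta_j|A_j')$, and the hyperplane $T(\Sigma)$ is a graph with area factor $1/|\theta_j|$. So \eqref{smooth} and the substitution $y_i=A_i(x_i)$, $i\ne j$, give
\[
P_\mu(M,S)=\int_\Sigma\varphi\,d\Ha\ge\int_\Sigma\frac{\varphi}{|\nabla f|}\,d\Ha
=\int_{\{\theta\cdot y=\lambda\}}g\,d\Ha=\Phi'(\lambda).
\]
This proves \eqref{isop}, with equality exactly when $|\nabla f|=1$ on $\Sigma$, which is \eqref{eq}.

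Finally, if $\theta_i=\pm1$ for some $i$, then \eqref{eq} means that $A_i'(A_i^{-1}(\pm\lambda))=1$, and this is always true for $i=N$. If $\theta$ has at least two nonzero components, each $x_i$ takes on $\Sigma$ all values in $(a_i,b_i)$, and \eqref{eq} means that $A_i'\equiv1$ whenever $\theta_i\ne0$. Thus \eqref{uniq} holds if and only if $\theta=(0,\dots,0,\pm1)$ are the only solutions of \eqref{eq}. $\hfill\Box$

\begin{remark}\label{rem}\rm
{\bf (a)} For $A_i(t)=t$, Theorem \ref{main} is the Gaussian isoperimetric inequality, with equality precisely for half-spaces.

\noindent{\bf (b)} The mirror image $\{x\in S:\ x_N<-\lambda\}$ of $S_\lambda$ is always a minimizer. There may also be minimizers which do not arise from a symmetry of $\mu$. If $N=2$, $A_1(t)=t+t^3$ and $\lambda=0$, then $\{x_1>0\}$ has the same measure and the same perimeter as $S_0=\{x_2>0\}$.
\end{remark}

\section{An application}

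The principal examples in \cite{BCM} are the measures
\begin{equation}\label{B}
d\mu=\exp\Big\{-\frac{|x|^2}2-\sum_{i=1}^{N-1}B_i(x_i)\Big\}\,dx,\qquad x\in S,
\end{equation}
with $B_i$ convex on $(a_i,b_i)$. For them \eqref{key} is the one-dimensional case of Caffarelli's contraction theorem \cite{Ca}, which is reproved in \cite{BCM} for $B_i\in C^2$. We include a short argument which also shows when \eqref{key} is strict. Call an index $i$ \textsl{Gaussian} if $i=N$, or if $(a_i,b_i)=\R$ and $B_i$ is affine.

\begin{corollary}
Inequality \eqref{isop} holds for the measure \eqref{B}. The isoperimetric sets with $0<\mu(M)<\mu(S)$ are exactly the sets $\{x\in S:\ \theta\cdot x>t\}$, where $t\in\R$, $|\theta|=1$, and $\theta_i=0$ unless $i$ is Gaussian.
\end{corollary}

{\sl Proof:} Fix $i<N$ and drop the index. Let $\rho$ be the probability density proportional to $e^{-x^2/2-B(x)}$ on $(a,b)$, extended by zero to $\R$. Define a $C^1$ map $A$ of $(a,b)$ onto $\R$ by $\Phi(A(x))=\int_a^x\rho\,dt$. Then $\Phi'(A)A'=\rho$, so that \eqref{B} is a constant multiple of \eqref{mu}.

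Fix $x\in(a,b)$ and put $q:=A(x)$. Since $B$ has a supporting line at $x$, there is $p\in\R$ with $\rho(x+t)\le\rho(x)e^{-pt-t^2/2}$ for all $t\in\R$. Let $L$ be one of the half-lines $(-\infty,0)$, $(0,\infty)$ on which $pt\ge qt$. By the definition of $A$,
\begin{align*}
\Phi'(q)\int_Le^{-qt-t^2/2}\,dt&=\int_L\Phi'(q+t)\,dt=\int_L\rho(x+t)\,dt\\
&\le\rho(x)\int_Le^{-pt-t^2/2}\,dt\le\rho(x)\int_Le^{-qt-t^2/2}\,dt .
\end{align*}
Hence $A'(x)\ge1$. If $A'(x)=1$, then $p=q$, so both half-lines may be used, and $\rho(x+t)=\Phi'(q+t)$ for a.e.\ $t\in\R$. The index is then Gaussian. Thus $A_i'>1$ everywhere if $i$ is not Gaussian, while $A_i$ is a translation if it is. Theorem \ref{main} now gives both assertions. $\hfill\Box$

\end{document}
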